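\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\diag}{diag}
\newcommand{\co}{\colon\thinspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\CP}{\mathbb{CP}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\title{Seiberg--Witten invariants from surface diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A surface diagram presents a smooth, closed oriented 4-manifold by a cyclic sequence of curves on a surface. This paper reads part of the Seiberg--Witten invariant directly from the diagram. The basic classes for which the lower-genus fiber attains equality in the adjunction inequality correspond, up to conjugation, to \emph{stars}: systems of lifts of the curves to the hyperbolic plane that cross pairwise in cyclic order. Each such class has invariant $\pm1$. In these $\spinc$ structures we prove Perutz's conjecture that the Lagrangian matching invariant of a simplified broken Lefschetz fibration equals the Seiberg--Witten invariant. We also show that such a basic class exists exactly when a fiber sum of the manifold is symplectic with symplectic fiber. Finally, an example shows that the general conjecture needs a correction: as originally defined, the Lagrangian matching invariant can depend on the fibration.
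\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{introduction}
This paper is about extracting smooth invariants from the surface diagrams of Williams \cite{W1,W2}. A surface diagram $(\Sigma,\Gamma)$ of a closed oriented 4-manifold $M$ records a map $M\to S^2$ whose critical locus is one cusped circle. The regular fibers on its two sides are a surface $\Sigma$ of genus $g\geq3$ and a surface $F$ of genus $g-1$. The list $\Gamma=(\gamma_1,\ldots,\gamma_k)$, $k\geq2$, consists of the vanishing cycles on $\Sigma$, read counter-clockwise around the higher-genus disk. The uniqueness theorem of \cite{W2} was motivated by the hope of understanding the Seiberg--Witten invariant through such maps, and in particular by a conjecture of Perutz recalled below.

We assume throughout that $M$ is connected and $b^+(M)>1$. A $\spinc$ structure $\s$ is \emph{basic} if $SW_M(\s)\neq0$. The adjunction inequality then gives $|\langle c_1(\s),F\rangle|\leq2g-4$. Call $\s$ \emph{extremal} if
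\[\langle c_1(\s),F\rangle=\chi(F)=4-2g.\]
The other case of equality is obtained by conjugation. Give $\Sigma$ any hyperbolic metric, with oriented universal cover $\HH$, and make the $\gamma_i$ geodesic.

\begin{df}\label{stardf}A \emph{star} of $(\Sigma,\Gamma)$ is a choice of a lift $\ell_i\subset\HH$ of each $\gamma_i$ such that the $2k$ endpoints are distinct and occur in the clockwise order
\[1,2,\ldots,k,1,2,\ldots,k.\]
Stars that differ by a deck transformation are identified.\end{df}

The main result is the following.

\begin{thm}\label{T}For any surface diagram of $M$, the extremal basic $\spinc$ structures are in bijection with the stars of the diagram. Each of them has a zero-dimensional moduli space and Seiberg--Witten invariant $\pm1$.\end{thm}

The bijection is constructed in Section \ref{sections}. Before that we review earlier work, state the companion results for broken Lefschetz fibrations, and outline the proof.

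\subsection{Background}
Taubes showed that a basic class on a near-symplectic 4-manifold produces a pseudoholomorphic curve bounded by the zero circles of the form \cite{T2}. Auroux, Donaldson and Katzarkov found the corresponding fibration structures, now called broken Lefschetz fibrations \cite{ADK}. To such a fibration $f$, Perutz associated the \emph{Lagrangian matching invariant} $\LL_f(\s)$ \cite{P1,P2}. It counts holomorphic sections of a bundle of symmetric products of the fibers, with Lagrangian boundary conditions along the folds. He conjectured that it equals the Seiberg--Witten invariant, and so does not depend on $f$.

Without folds, this is the count of Donaldson and Smith \cite{DS}, which Usher identified with Taubes' Gromov invariant for fibrations of high degree \cite{U}. With folds, Perutz proved a Meng--Taubes formula for products $S^1\times Y$ and a vanishing theorem for connected sums \cite{P2}. Lekili related a three-dimensional version to Heegaard Floer homology \cite{L2}. Gerig expressed the Seiberg--Witten invariant mod 2 as a count of Taubes' curves \cite{Ge}, but that count has not been compared with Perutz's. The moves of \cite{L1,W2} were introduced with an invariance proof in view, and Williams proposed other invariants of diagrams in \cite{W3,W4}. The Ozsv\'ath--Szab\'o invariants can be computed mod 2 from grid diagrams \cite{MOT}. To our knowledge, Perutz's conjecture had not been proved in any degree for general simplified fibrations, and no part of the Seiberg--Witten invariant had been read from a surface diagram.

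\subsection{Simplified fibrations}\label{fibrations}
In this paper a \emph{simplified fibration} is a broken Lefschetz fibration $f\co M\to S^2$ with one fold circle $Z$, on which $f$ is injective (compare \cite{B}). Its regular fibers $\Sigma$ and $F$ are connected, of genus $g\geq3$ and $g-1$. Lefschetz points may lie on either side, in distinct fibers, and all vanishing cycles are nonseparating. Write $\gamma\subset\Sigma$ for the vanishing cycle of the fold, and $\delta_1,\ldots,\delta_k\subset\Sigma$ for the Lefschetz vanishing cycles on the higher-genus side. We exclude one degenerate case by requiring that
\begin{equation}\label{essential}\text{some }\delta_i\text{ cannot be isotoped off }\gamma.\end{equation}

For extremal $\s$, Perutz's symmetric products have degree one on the higher-genus side and degree zero on the other. This is the lowest degree in which his invariant of a fibration with a fold is defined.

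\begin{thm}\label{Tperutz}If $f$ is a simplified fibration and $\s$ is extremal, then
\[\LL_f(\s)=\pm SW_M(\s)\in\{0,\pm1\}.\]\end{thm}

The proof yields a partial converse to Taubes' nonvanishing theorem for symplectic manifolds. Let $X_+$ and $X_-$ be the preimages of the disks on the higher- and lower-genus sides, with a narrow band around $f(Z)$ removed. Crossing the fold joins two points of $F$ by a tube. These pairs of points sweep out a two-strand braid $\beta\subset\partial X_-$. Let $G\to S^2$ be any Lefschetz fibration of genus $g-1$ whose vanishing cycles are nonseparating and span $H_1(F;\R)$.

\begin{thm}\label{Tsymp}A simplified fibration $f\co M\to S^2$ has an extremal basic $\spinc$ structure if and only if the fiber sum $M\#_FG$ has a symplectic form for which $F$ is symplectic. If $[\beta]=0$ in $H_1(X_-;\R)$, the same holds with $M$ in place of $M\#_FG$.\end{thm}

Some restriction on $\s$ is needed in Theorem \ref{Tperutz}. Section \ref{edge} shows that the conjecture, as stated, fails at the edge of Perutz's monotone range.

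\begin{prop}\label{counter}Let $C$ be a closed surface of genus two. On $T^2\times C$ there is a $\spinc$ structure, admissible in Perutz's sense for both projections, for which the two Lagrangian matching invariants differ. One is nonzero, while the other vanishes along with the Seiberg--Witten invariant.\end{prop}

We do not prove a corrected conjecture in higher degrees. We also leave open whether the hypothesis on $\beta$ can be dropped from Theorem \ref{Tsymp}.

\subsection{Surface diagrams}\label{diagrams}
Let $\tau_a$ denote the right-handed Dehn twist along $a$. Unsinking the cusps converts the map behind $(\Sigma,\Gamma)$ into a simplified fibration with the same fibers and with
\begin{equation}\label{unsink}\gamma=\gamma_1,\qquad\delta_i=\tau_{\gamma_i}(\gamma_{i+1}),\qquad\tau_{\delta_i}(\gamma_i)=\gamma_{i+1},\end{equation}
where indices are taken mod $k$; see \cite{L1} and \cite[Section 1]{W2}. Since $\delta_i$ meets $\gamma_i$ once, it is nonseparating and \eqref{essential} holds. So all the theorems above apply to every surface diagram of $M$.

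\begin{rmk}Stars can be listed by a finite search. Up to deck transformations there is one crossing pair $\ell_1,\ell_2$. For $i\geq2$, the lifts of $\gamma_{i+1}$ that cross $\ell_i$ are translates of one another along $\ell_i$, and only finitely many of them also cross $\ell_1$.\end{rmk}

\begin{rmk}By Theorem \ref{T}, the number of stars depends only on $M$, $g$ and $[F]$. It is therefore preserved by the handleslide, multislide and shift moves of \cite{W2}. It also detects smooth structures. A Lefschetz fibration with fiber $F$ gives a surface diagram with lower-genus fiber $F$ \cite{BH}, and its canonical $\spinc$ structure is extremal and basic. Thus $K3\#2\CPb$ has a genus three diagram with a star, while no diagram of the homeomorphic manifold $3\CP\#21\CPb$ has one. In the other direction, if two curves of a diagram are disjoint then there are no stars, and every basic class satisfies $|\langle c_1(\s),F\rangle|\leq2g-6$.\end{rmk}

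\subsection{Overview of the argument}
Everything is compared with one topological object: a section of the higher-genus side whose boundary lies on the vanishing cycles of the fold and whose Maslov index is $-1$. Section \ref{sections} shows that homotopy classes of such sections correspond to stars, and that each contains exactly one holomorphic section. The first fact uses the action of lifted Dehn twists on the circle at infinity, as in Smith's work on Lefschetz fibrations \cite{Sm}.

Section \ref{proof} brings in gauge theory. For an extremal basic class, positivity of intersections forces Taubes' curve to be such a section. Conversely, such a section lets one remove the fold circle. A neighborhood of the section and the fold is a 4-ball, and we replace it by a symplectic 2-handle. The handle and the capping argument follow Eliashberg \cite{E}. The contact geometry involved is an instance of the cabling theorem of Baker, Etnyre and Van Horn-Morris \cite{BEV}; we work it out directly because the signs matter.

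\section{Sections and stars}\label{sections}
Fix a simplified fibration $f\co M\to S^2$.

\subsection{The $\spinc$ structure of a section}
Near $Z$ there are oriented coordinates $(t,x)\in\R\times\R^3$, with $(t+1,x)$ identified with $(t,Ax)$, in which
\[f=(t,Q(x)),\qquad Q(x)=x_1^2-\tfrac12(x_2^2+x_3^2).\]
Here $A$ is the identity or $\diag(-1,1,-1)$ \cite{ADK}. The higher-genus side is $Q<0$. Let $D=f(X_+)$ be the disk bounded by $Q=-\epsilon$. The vanishing cycles of the fold form a torus or Klein bottle
\[T=\{x_1=0,\ Q=-\epsilon\}\subset\partial X_+.\]
For $\Lambda>0$ the closed form
\[\omega_\Lambda=\Lambda\,dt\wedge dQ+*_3dQ\]
is self-dual for the metric $\Lambda^2dt^2+|dx|^2$. It vanishes transversely along $Z$ and restricts to zero on $T$. Off $Z$ it defines an almost complex structure for which the fibers are complex curves. Extend this structure over $M\setminus Z$ so that all fibers are complex curves and it is standard near the Lefschetz points. The extension is unique up to homotopy; let $K$ be its canonical bundle. The positive spinor bundle of any $\spinc$ structure splits over $M\setminus Z$ as
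\[S^+=E\oplus EK^{-1}.\]
The line bundle $E$ determines the structure, because $H^2(M;\Z)\to H^2(M\setminus Z;\Z)$ is injective. The dimension of the Seiberg--Witten moduli space is
\[d(\s)=\tfrac14\left(c_1(\s)^2-2\chi(M)-3\sigma(M)\right)=c_2(S^+)[M].\]

\begin{df}A \emph{section} means a smooth section $u$ of $X_+\to D$ with $u(\partial D)\subset T$. Let $V$ be the vertical tangent bundle. In a trivialization of $u^*V$ over $D$, the tangent line to the vanishing cycle turns through an angle $\pi\mu(u)$ as one goes counter-clockwise around $\partial D$. The integer $\mu(u)$ is the \emph{Maslov index}.\end{df}

Extending $u$ along rays in the $x$ coordinate gives a disk $\bar u$ with boundary $Z$. Let $E_u$ be the line bundle on $M\setminus Z$ dual to $\bar u$. For two sections, $\bar u-\bar v$ is a cycle, whose class we write as $[u-v]\in H_2(M;\Z)$. The dimension formula below is a case of \cite[Theorem D]{P2}.

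\begin{lemma}\label{index}There is a $\spinc$ structure $\s_u$ on $M$ with $E=E_u$. It is extremal, $d(\s_u)=\mu(u)+1$, and $c_1(\s_u)-c_1(\s_v)=2\PD[u-v]$.\end{lemma}
\begin{proof}Take a spinor bundle $S^+$ on a tubular neighborhood of $Z$, pulled back from $Z$. Identify the self-dual forms with $\R^3$ so that $\omega_\Lambda$ corresponds to $\nabla Q(x)$. The summands $E$ and $EK^{-1}$ are the eigenlines of its Clifford action. Choose a unit spinor $\psi(t)$, independent of $x$, that lies in the second eigenline along the ray through $u(t)$. Write $\psi=(\psi_1,\psi_2)$.

Since $x\mapsto\nabla Q(x)$ is a linear isomorphism, $\psi_1$ vanishes transversely, exactly along $\bar u$. The sign is positive. Indeed, a suitably oriented linking sphere of $Z$ is homologous in $M\setminus Z$ to $\Sigma-F$, so $\bar u$ meets it once and $K$ has degree $2$ on it. Since $\det S^+=E^2K^{-1}$ has degree $0$ there, $E$ has degree $1$. Hence $E\cong E_u$ near $Z$, and gluing gives $\s_u$. It is extremal because $\bar u$ misses $F$. The formula for the difference of Chern classes is immediate.

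Extend $\psi_1$ to a section of $E_u$ vanishing exactly on $\bar u$, and extend $\psi_2$ generically. Then $c_2(S^+)[M]$ is the signed number of zeros of $\psi_2$ on $u$. Along $u$ we have
\[E_uK^{-1}\cong V\otimes V\otimes TD,\]
where the first factor is identified using the vertical derivative of $\psi_1$. On the boundary this bundle is trivialized by $w\otimes w\otimes\partial_t$, with $w$ a unit tangent to the vanishing cycle. Its relative Chern number is $\mu(u)+1$. The ratio of $\psi_2$ to this trivialization does not change when $\psi$ is multiplied by a phase, so it depends only on the point $u(t)\in T$. Translations in $t$ and rotations preserving $Q$ are symmetries of the local model, and they act transitively on $T$. So the ratio is constant, and $d(\s_u)=\mu(u)+1$.\end{proof}

In particular, if a section exists then $[F]\neq0$ in real homology.

\subsection{Lifts of Dehn twists}
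Take $\Sigma$ to be the fiber over a point of $\partial D$, with $\gamma=T\cap\Sigma$. Choose vanishing paths so that the counter-clockwise monodromy is $\phi=\tau_{\delta_k}\cdots\tau_{\delta_1}$. A \emph{$\delta_i$-region} is a component of the complement in $\HH$ of the lifts of the geodesic $\delta_i$.

For each $\delta_i$-region $R$, exactly one lift of $\tau_{\delta_i}$ is the identity on $R$, away from the thin strips that support the twist. This lift extends to the circle at infinity and fixes the limit points of $R$. Identify the universal cover of that circle with $\R$, oriented counter-clockwise, and let $\tau_R\co\R\to\R$ be the lift that has fixed points. A ray leaving $R$ turns right at each strip it crosses, so
\begin{equation}\label{monotone}\tau_R(x)\leq x\quad\text{for all }x\in\R;\end{equation}
see \cite{Sm}. We also let $\tau_R$ act on lines in $\HH$ through their endpoints. The two endpoints of a line $\ell$ lift to an increasing sequence $(\xi_j)_{j\in\Z}$ in $\R$.

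\begin{lemma}\label{lifts}Homotopy classes of sections correspond bijectively to tuples $(\ell;R_1,\ldots,R_k)$, modulo deck transformations, where $\ell$ is a lift of $\gamma$, $R_i$ is a $\delta_i$-region, and $\tilde\phi=\tau_{R_k}\cdots\tau_{R_1}$ preserves $\ell$. The section $u$ and its tuple satisfy
\begin{equation}\label{rotation}\tilde\phi(\xi_j)=\xi_{j+\mu(u)}.\end{equation}
Moreover, $\mu(u)\leq-1$.\end{lemma}
\begin{proof}Let $p\in\gamma$ be the value of $u$ in $\Sigma$. Choose a lift $\tilde p$, and let $\ell$ be the lift of $\gamma$ through it. A smooth section avoids the critical points, so near the $i$th critical value it amounts, up to homotopy, to a point of $\Sigma\setminus\delta_i$. Over the $i$th vanishing path, $u$ is a path from $p$ to such a point. Its lift from $\tilde p$ ends in a region $R_i$. The regions can be chosen freely. Given $p$, they determine the homotopy class of the section over a neighborhood of the vanishing paths.

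The rest of $D$ is a collar, across which the section must be homotoped into $T$. Following the section around this collar lifts the monodromy to $\tilde\phi$. So the homotopy exists exactly when $\tilde\phi$ preserves $\ell$. It is then unique up to homotopy, since $\pi_2(\Sigma,\gamma)=0$. This gives the bijection.

For \eqref{rotation}, trivialize a tubular neighborhood of $u$ as $D\times\Delta$, and represent the twists by maps that are the identity on the disk $\Delta\subset\Sigma$. Their lifts fixing $\tilde\Delta\ni\tilde p$ act on the annulus $\overline{\HH}\setminus\tilde\Delta$. Lift them further to the universal cover of this annulus, a strip, so as to fix its inner edge. On the outer edge they become the maps $\tau_{R_i}$. The two halves of $\ell$ lift to arcs $\rho_j$ crossing the strip and ending at $\xi_j$.

Transport the vanishing cycles over $\partial D$ back to $\Sigma$. This gives an isotopy from $\gamma$ to $\phi^{-1}(\gamma)$, through curves containing $p$, during which the tangent line at $p$ turns by $\pi\mu(u)$. It carries $\rho_j$ to $\tilde\phi^{-1}(\rho_{j+\mu(u)})$ and does not move points at infinity. This is \eqref{rotation}.

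By \eqref{monotone}, $\mu(u)\leq0$. If $\mu(u)=0$, then every $\tau_{R_i}$ fixes the endpoints of $\ell$. Then every $\tau_{\delta_i}$ fixes $\gamma$ up to isotopy, contrary to \eqref{essential}.\end{proof}

\subsection{Stars}
\begin{lemma}\label{stars}If $f$ comes from a surface diagram as in \eqref{unsink}, then homotopy classes of sections with $\mu=-1$ correspond bijectively to stars.\end{lemma}
\begin{proof}Let $\ell$ be a lift of $\gamma_i$, with lifted endpoints $\xi_j$, and let $R$ be a $\delta_i$-region. Then $\tau_R\ell$ is a lift of $\gamma_{i+1}$, and it shares no endpoint with $\ell$. We claim:
\begin{enumerate}
\item[(a)] If $\ell$ meets $R$, then $\xi_{j-1}<\tau_R(\xi_j)<\xi_j$ for all $j$. In particular, $\tau_R\ell$ crosses $\ell$.
\item[(b)] If $\ell$ misses $R$, then $\tau_R(\xi_j)<\xi_{j-1}$ for some $j$.
\item[(c)] Each lift of $\gamma_{i+1}$ that crosses $\ell$ equals $\tau_R\ell$ for exactly one region $R$ meeting $\ell$.
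\end{enumerate}

For (a), $\ell$ enters and leaves $R$ through two different boundary lines. Its endpoints lie in the disjoint intervals at infinity that these lines cut off. The map $\tau_R$ preserves each interval and moves each endpoint clockwise.

For (b), both endpoints $\xi_{j-1}<\xi_j$ lie in the interval $I$ cut off by a single boundary line $e$ of $R$. Let $R'$ be the region across $e$. Then $\tau_R=h\tau_{R'}$, where $h$ is the generator of the stabilizer of $e$ that moves $I$ clockwise. So $\tau_R\leq h$ on $I$, by \eqref{monotone}. The lines $\ell$ and $h\ell$ are distinct lifts of a simple closed geodesic, so their endpoints are distinct and do not interleave. This forces $h(\xi_j)<\xi_{j-1}$.

For (c), recall that $\gamma_i$ meets each of $\delta_i$ and $\gamma_{i+1}$ once. So the stabilizer of $\ell$ acts freely and transitively both on the regions meeting $\ell$ and on the lifts of $\gamma_{i+1}$ crossing $\ell$. The map $R\mapsto\tau_R\ell$ is equivariant, hence bijective.

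Now let $(\ell_1;R_1,\ldots,R_k)$ be a tuple with $\mu=-1$, and put $\ell_{i+1}=\tau_{R_i}\ell_i$. Under the $k$ successive maps, each lifted endpoint $\xi_j$ of $\ell_1$ decreases strictly at every step and finishes at $\xi_{j-1}$. Hence the endpoints of $\ell_1,\ldots,\ell_k$ occur in the order required of a star. No endpoint passes the previous position of its neighbor, so (b) shows that $\ell_i$ meets $R_i$. By (c), the star determines the tuple.

Conversely, given a star, put $\ell_{k+1}=\ell_1$ and define $R_i$ by (c). By (a), $\tau_{R_i}$ moves each endpoint of $\ell_i$ one place clockwise among the $2k$ endpoints of the star. The composite sends $\xi_j$ to $\xi_{j-1}$, so $\mu=-1$.\end{proof}

\subsection{Holomorphic sections}
We need two versions of the Thurston--Gompf construction; compare \cite{ADK} and \cite[Section 10.2]{GS}.

\begin{lemma}\label{forms}\ 
\begin{enumerate}
\item[(a)] If $[F]\neq0$ in real homology, there is a closed 2-form $\omega$ on $M$ that is symplectic on $M\setminus Z$, positive on the fibers, K\"ahler near the Lefschetz points, and equal to some $\omega_\Lambda$ near $Z$.
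\item[(b)] Let $\omega_0$ be a closed 2-form on $\partial X_-$ that is positive on the fibers and whose class extends over $X_-$. Then $\omega_0$ is the restriction of a symplectic form on $X_-$ that is positive on the fibers.
\end{enumerate}\end{lemma}
\begin{proof}For (a), choose a closed form $\zeta$ with $\int_F\zeta>0$. A neighborhood of the critical locus has no second cohomology, so we may take $\zeta=*_3dQ$ near $Z$ and $\zeta$ standard near the Lefschetz points. The smooth part of each fiber $f^{-1}(y)$ is connected. Hence there is a 1-form $\lambda_y$, vanishing near the critical locus, such that $\zeta+d\lambda_y$ is positive on this fiber, and so on nearby fibers.

Take a subordinate finite partition of unity $\rho_y$ on the base, and an area form $\omega_{S^2}$ equal to $dt\wedge dQ$ near $f(Z)$. Then
\[\omega=\zeta+d\Big(\sum_y(\rho_y\circ f)\lambda_y\Big)+\Lambda f^*\omega_{S^2}\]
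works for large $\Lambda$. For (b), do the same on $X_-$, with $\zeta$ the pullback of $\omega_0$ on a collar and with the terms $(\rho_y\circ f)\lambda_y$ vanishing near the boundary. The last summand restricts to zero on $\partial X_-$.\end{proof}

Let $\mathcal{J}$ be the connected space of almost complex structures on $X_+$ that are standard near the Lefschetz points, induce the given orientations, and make $X_+\to D$ holomorphic.

\begin{lemma}\label{unique}For every $J\in\mathcal{J}$, each homotopy class of sections with $\mu=-1$ contains exactly one $J$-holomorphic section, and it is regular. If $u$ and $v$ have $\mu=-1$ and are not homotopic, then $[u-v]^2<0$.\end{lemma}
\begin{proof}At a holomorphic section with $\mu=-1$, the linearized operator is a Cauchy--Riemann operator of index zero on a line bundle over the disk. A nonzero element of its kernel would have $-1$ zeros, counting interior zeros twice. So the operator is invertible, for every $J$.

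The form $\omega$ of Lemma \ref{forms}(a) vanishes on $T$, after shrinking $\epsilon$. It tames any compact family in $\mathcal{J}$ once a multiple of the area form of $D$ is added. So energy is bounded in each homotopy class. There are no bubbles, because no fiber contains a holomorphic sphere and $\pi_2(\Sigma,\gamma)=0$. The number of holomorphic sections in a given class is therefore finite and constant along paths in $\mathcal{J}$. It is positive, since any smooth section is holomorphic for some $J\in\mathcal{J}$.

The remaining claims follow from an intersection pairing. Given a section $v$, take a two-valued section close to $v$ whose two boundary values are pushed off $T$ in the two directions of the $x_1$-axis. Continue it outside $X_+$, keeping the sign of $x_1$, until it ends on the braid $\beta$, which lies on the $x_1$-axis. This gives a chain $\hat v\subset M\setminus Z$ with boundary $\beta$. Since $\bar u$ has boundary $Z$ and misses $\beta$, the intersection number
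\[u\star v=\bar u\cdot\hat v\]
is defined and invariant under homotopies of sections. All the intersections occur in $X_+$.

We have $u\star u=\mu(u)$. Indeed, $\hat u$ can be taken to be the square root of a section of $V\otimes V$ whose boundary value is the square of the normal to $T$. Also $\hat u-\hat v$ is a cycle representing $2[u-v]$. Therefore
\begin{equation}\label{pairing}2[u-v]^2=\mu(u)+\mu(v)-u\star v-v\star u.\end{equation}

If $u\neq v$ are $J$-holomorphic, then $u\star v\geq0$. Their intersections are isolated, and interior ones contribute positively. Near a boundary intersection, choose coordinates in which the base is the upper half plane and $T$ is real. By reflection and the similarity principle, the difference of the two sections is $az^m$ to leading order, with $a\neq0$ real and $m\geq1$. It takes the two small values $\pm i\varepsilon$ a total of $m$ times, so this point contributes $m$.

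By \eqref{pairing}, distinct holomorphic sections with $\mu=-1$ satisfy $[u-v]^2\leq-1$. They are therefore not homotopic, which proves uniqueness. The last claim follows by taking holomorphic representatives.\end{proof}

\section{Proof of the main theorem}\label{proof}
\subsection{Results from gauge theory}\label{gauge}
We use three theorems. All the closed manifolds in them have $b^+>1$.

\begin{enumerate}
\item[(I)] \cite{T1} The canonical $\spinc$ structure of a closed symplectic 4-manifold has invariant $\pm1$.
\item[(II)] \cite[Theorem 2.2]{T2} Let $\omega$ be a self-dual harmonic form on $M$ vanishing transversely along $Z$, and let $J$ be the associated almost complex structure on $M\setminus Z$. Suppose $\s$ is basic, with $S^+=E\oplus EK^{-1}$. Then there is a closed $J$-holomorphic subvariety $C\subset M\setminus Z$ of finite area, with positive integer multiplicities on its components, such that $2[C]\in H_2(M,Z;\Z)$ is dual to $2c_1(E)$. Moreover, $C$ is a Hausdorff limit of zero sets of sections of $E$.
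\item[(III)] \cite[Theorem 3.1]{MST} Write $SW(\kappa)$ for the sum of the invariants of the $\spinc$ structures with $c_1=\kappa$. Let $M'=M\#_FG$, where $F$ has genus $h\geq2$, square zero and infinite order in both summands. Let $\kappa$ be a characteristic class on $M'$ whose restriction to the neck $F\times S^1$ is pulled back from a class of degree $\pm(2h-2)$ on $F$. Then
\[\sum_{\kappa'}SW_{M'}(\kappa')=\pm\sum_{(\kappa_1,\kappa_2)}SW_M(\kappa_1)\,SW_G(\kappa_2).\]
The sums run over characteristic classes that agree with $\kappa$ on each side of the neck and satisfy $(\kappa')^2=\kappa^2=\kappa_1^2+\kappa_2^2+8(h-1)$.
\end{enumerate}

\subsection{From a basic class to a section}
\begin{prop}\label{necessary}Every extremal basic $\spinc$ structure is $\s_u$ for a section $u$ with $\mu(u)=-1$.\end{prop}
\begin{proof}Let $\s$ be extremal and basic. Then $[F]\neq0$ in real homology, so Lemma \ref{forms}(a) gives a form $\omega$. Choose a compatible $J$ on $M\setminus Z$ that preserves the tangent planes of the fibers and agrees with the local models near the critical locus. This is possible because the choices at each regular point form a contractible set. Then $\omega$ is self-dual for a smooth metric that induces $J$ and equals $\Lambda^2dt^2+|dx|^2$ near $Z$.

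Let $C$ be the subvariety given by (II). For a regular fiber $F_y$,
\[2\,C\cdot F_y=\langle c_1(\s),F_y\rangle-\chi(F_y).\]
So $C\cdot F_y$ is $0$ on the lower-genus side and $1$ on the higher-genus side.

A component of $C$ contained in a fiber is that whole fiber, minus its point on $Z$ if it has one, because the vanishing cycles are nonseparating. All of these have the same positive area, so their total multiplicity $m$ is finite. Let $C'$ be the union of the other components. Its intersections with fibers are isolated and positive, and they persist in nearby fibers. Hence $C'$ misses the lower-genus side, and it also misses the fibers over $f(Z)$. It meets each higher-genus fiber once, transversely and at a smooth point. So $C'$ is a smooth section over the open higher-genus disk, with multiplicity one.

Since $C'$ is closed in $M\setminus Z$ and misses the fibers over $f(Z)$, this section converges to $Z$ at the edge of the disk. For small $\epsilon$, its values over $\partial D$ lie in the local model, where the fibers are annuli around $T$. A homotopy within the model turns it into a section $u$ with boundary on $T$. Then $[C]=[\bar u]+m[F]$, so $c_1(\s)=c_1(\s_u)+2m\PD[F]$. Lemma \ref{index} gives
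\[0\leq d(\s)=\mu(u)+1+m(4-2g).\]
Since $\mu(u)\leq-1$ and $g\geq3$, we conclude that $\mu(u)=-1$ and $m=0$.

It remains to rule out a 2-torsion difference between $\s$ and $\s_u$. The set $C\cup Z$ lies in the union of a tubular neighborhood of $Z$ and a 2-handle whose attaching circle runs once along $Z$. This union is a 4-ball. Outside it, $E_u$ is trivial, and so is $E$ by the last sentence of (II). Two $\spinc$ structures that agree outside a ball are equal.\end{proof}

\subsection{Removing the fold}
Let $u$ be a section with $\mu(u)=-1$ and with tubular neighborhood $\nu u=D\times\Delta$. Let $W$ be the closure of $X_+\setminus\nu u$, and let $M_0$ be the closure of $M\setminus X_-$.

\begin{prop}\label{remove}The manifold $M_0$ is obtained from $W$ by attaching one 2-handle, whose belt circle is $\beta$. It has a symplectic form $\Omega$ that is positive on the fibers of $\partial M_0\to S^1$. On $W$ the form $\Omega$ is exact and has first Chern class $c_1(\s_u)|_W$.\end{prop}
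\begin{proof}
\emph{Step 1: the handle.} Rotate the $(x_2,x_3)$-plane by an angle depending on $t$, so that $u(\partial D)$ lies on the positive $x_2$-axis. Since $\mu(u)$ is odd, the gluing map is then $A=\diag(-1,1,-1)$. Choose a neighborhood $N\cong S^1\times B^3$ of $Z$, invariant under translation in $t$, outside which the region between $X_+$ and $X_-$ is a product. It meets $\partial X_+$ in a neighborhood $\nu T$ of $T$. It meets $\partial X_-$ in a solid torus $U'$ with core $\beta$, and each fiber meets $U'$ in two meridian disks.

The manifold $W$ is a Lefschetz fibration over $D$ with fiber $\Sigma\setminus\Delta$. Its boundary $Y$ has an open book with binding $B=\{0\}\times\partial\Delta$ and fibration $\pi\co Y\setminus B\to\R/2\pi\Z$, the angle in $D$. Put
\[U=(\nu T\setminus\nu u)\cup(D\times\partial\Delta)\subset Y.\]
The closure $Y_P$ of $Y\setminus U$ fibers over the circle with fiber $P=\Sigma\setminus\nu\gamma$.

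Translation in $t$ defines a circle action on $\nu T$ that covers the double rotation of $\partial D$. Because $\mu(u)=-1$, we can trivialize $\nu u$ so that the action extends as
\[(z,w)\mapsto(e^{2i\theta}z,e^{-i\theta}w).\]
Let $\mathbf{R}$ be its generator on $U$. Then $d\pi(\mathbf{R})=2$. The binding is an orbit, and $\mathbf{R}$ orients it as the boundary of the page $\Sigma\setminus\Delta$. This is where the sign of $\mu(u)$ is used.

The only orbit in $U$ with a nontrivial stabilizer lies on the negative $x_2$-axis. The orbit space is a disk with one cone point of order two. So $U$ is a solid torus with this orbit as its core, and $B$ is homologous to twice the core. The pair of pants $\nu\gamma\setminus\Delta$ is a homology in $U$ from $\partial P$ to $B$. Hence the two circles of $\partial P$ are longitudes of $U$, oriented like the core. We may therefore choose coordinates $(\vartheta,q,\varphi)$ on $U$, with $q$ the squared radius and $\varphi$ the angle in the meridian disk, such that
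\[\mathbf{R}=2\partial_\vartheta+\partial_\varphi,\qquad\pi=2\varphi\text{ near }\partial U,\]
and $\partial P$ consists of positively oriented $\vartheta$-circles. The orientation of $Y$ is then $d\vartheta\wedge dq\wedge d\varphi$.

Up to a collar on $Y_P$, we have $M_0=W\cup_UH$, where $H=N\cup\nu u$. Here $\nu u$ is a 2-handle running once along $N\cong S^1\times B^3$, so $H$ is a 4-ball. Its boundary is $U\cup U'$, which must be the genus one Heegaard splitting of $S^3$. Thus $H$ is a 2-handle attached along the core of $U$, with belt circle $\beta$. Its framing is the $\vartheta$-circle, because that circle bounds a disk in $U'$.

\emph{Step 2: a contact form.} Let $s$ be a collar coordinate on $Y_P$ that equals $1$ on the boundary and decreases inward. As in \cite{TW}, there is a 1-form $\lambda$ on $Y_P$ that equals $s(\frac12d\vartheta-d\varphi)$ near the boundary and has $d\lambda$ positive on the pages. For small $\varepsilon>0$, the form $\alpha=\frac12d\pi+\varepsilon\lambda$ is contact. Scale $q$ to range over $[0,1-\varepsilon]$ on $U$, with $q=1-\varepsilon s$ on the collar. Then $\alpha$ extends over $U$ as
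\[\alpha=\tfrac12(1-q)\,d\vartheta+q\,d\varphi.\]
On $U$ we have $\alpha\wedge d\alpha=\frac12\,d\vartheta\wedge dq\wedge d\varphi$, and the Reeb field is $\mathbf{R}$. So the Reeb field of $\alpha$ is positively tangent to $B$ and positively transverse to the pages throughout $Y$. In other words, the open book $(B,\pi)$ supports $\ker\alpha$.

The vanishing cycles of $W$ are nonseparating. Hence $W$ has a Liouville form for which the fibers are symplectic and whose contact boundary is supported by the same open book \cite{LP,AO,LVW}. Contact structures supported by one open book are isotopic \cite{Gi}. After an isotopy, the addition of a piece of the symplectization, and a rescaling, the Liouville form restricts to $\alpha$ on $Y$. Its first Chern class is $c_1(K^{-1})|_W$. This equals $c_1(\s_u)|_W$, since $E_u$ is trivial on $W$.

\emph{Step 3: a symplectic handle.} Attach the symplectization $(Y\times[1,\infty),d(r\alpha))$ to $W$. Over $U$, put $p=r(1-q)/2$ and $p'=rq$. The symplectic form becomes
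\[dp\wedge d\vartheta+dp'\wedge d\varphi,\]
and $Y$ is the locus $2p+p'=1$. Choose a smooth, positive, nonincreasing function $h$ on $[0,1]$ with $h(p)\geq1-2p$, with equality for $p\leq2/5$, and constant near $p=1$. Add to $W$ the region
\[\{2p+p'\geq1,\quad p\leq1,\quad 0\leq p'\leq h(p)\},\]
and collapse the $\vartheta$-circles over $p=1$. This is a symplectic cut, so the result is a smooth symplectic manifold.

The added piece is a 2-handle with core $\{p'=0\}$, attached along the core of $U$ with the $\vartheta$-circle as its framing. In the new boundary, $U$ is replaced by the solid torus $\{p'=h(p)\}$. The map $2\varphi$ fibers this solid torus by pairs of disks, on which the symplectic form is the area form $dp\wedge d\vartheta$. These disks cap off the pages $P$. By Step 1, the result is diffeomorphic to $M_0$ by a map that is the identity on $W$ and preserves the boundary fibration.\end{proof}

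\subsection{From a section to a basic class}
\begin{prop}\label{cap}Suppose $\mu(u)=-1$ and $[\beta]=0$ in $H_1(X_-;\R)$. Then $M$ has a symplectic form for which $F$ is symplectic and whose canonical $\spinc$ structure is $\s_u$.\end{prop}
\begin{proof}The form $\Omega$ is exact on $W$, so its class is a multiple of the dual of the cocore of the handle. Its restriction to $\partial M_0=-\partial X_-$ is therefore a multiple of $\PD[\beta]$. By hypothesis this class extends over $X_-$. Lemma \ref{forms}(b) gives a symplectic form on $X_-$ with the same restriction to the boundary as $\Omega$. The two forms glue, by the neighborhood theorem for hypersurfaces in symplectic manifolds.

The fiber $F$ is symplectic of square zero, so the canonical $\spinc$ structure is extremal. It is basic by (I). By Proposition \ref{necessary} it equals $\s_v$ for some $v$ with $\mu(v)=-1$.

The class $2\PD[u-v]=c_1(\s_u)-c_1(\s_v)$ vanishes on $W$. Its restriction to $M_0$ is thus a multiple of the dual of the cocore. The cocore meets $F$ twice, whereas $[u-v]\cdot F=0$, so this multiple is zero. Since $[u-v]$ is represented in $M_0$, it follows that $[u-v]^2=0$. By Lemma \ref{unique}, $u$ and $v$ are homotopic.\end{proof}

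Let $G$ be as in Section \ref{fibrations}. Such fibrations exist in every genus, for instance by the chain relation, and by taking fiber sums we can arrange $b^+(G)>1$. For any $G$, the manifold $M'=M\#_FG$ has a simplified fibration with the same higher-genus side as $M$, hence with the same sections. Its lower-genus side has $H_1=0$ over $\R$. If a section exists, or if $F$ is symplectic in $M'$, then $F$ has infinite order in $M'$. In that case $b^+(M')\geq b^+(M)>1$, and all the results above apply to $M'$.

\begin{prop}\label{sufficient}If $\mu(u)=-1$, then $SW_M(\s_u)=\pm1$.\end{prop}
\begin{proof}Choose $G$ with $b^+(G)>1$. Let $\s'_u$ be the $\spinc$ structure that $u$ defines on $M'$, and put $\kappa=c_1(\s'_u)$. By Proposition \ref{cap} and (I), $SW_{M'}(\s'_u)=\pm1$. On the neck, $\kappa$ is the pullback of $c_1(TF)$, so (III) applies.

Proposition \ref{necessary} and Lemma \ref{unique} show that, on either $M$ or $M'$, the Chern class of an extremal basic structure other than the one defined by $u$ differs from that of $u$ by a class of negative square. On the left side of (III), each $\kappa'-\kappa$ is supported near the neck and so has square zero. Hence only $\s'_u$ contributes, and the left side is $\pm1$.

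On the right side, each $\kappa_1$ agrees with $c_1(\s_u)$ outside a neighborhood of $F$. The difference is a multiple of $\PD[F]$, which again has square zero. So only $\s_u$ can contribute from $M$, and the right side is an integer multiple of $SW_M(\s_u)$. Therefore $SW_M(\s_u)=\pm1$.\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]By Propositions \ref{necessary} and \ref{sufficient}, the extremal basic structures are exactly the $\s_u$ with $\mu(u)=-1$, and each has invariant $\pm1$. Each has $d(\s_u)=0$ by Lemma \ref{index}. By Lemma \ref{unique}, different homotopy classes of such sections give different structures. By Lemma \ref{stars}, these homotopy classes correspond to stars.\end{proof}

\begin{proof}[Proof of Theorem \ref{Tperutz}]For extremal $\s$, Perutz's bundle of symmetric products is $X_+$ itself over $D$, and it has a point as fiber over the lower-genus side. His Lagrangian boundary condition is the surface $T$ \cite{P1}. So $\LL_f(\s)$ counts the holomorphic sections $u$ with $\s_u=\s$, for generic $J\in\mathcal{J}$. Their expected dimension $\mu(u)+1$ is never positive, by Lemma \ref{lifts}. By Lemma \ref{unique}, the moduli space is a single regular point if $\s=\s_u$ for some $u$ with $\mu(u)=-1$, and it is empty otherwise. By Propositions \ref{necessary} and \ref{sufficient}, $SW_M(\s)$ is $\pm1$ in the first case and $0$ in the second.\end{proof}

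\begin{proof}[Proof of Theorem \ref{Tsymp}]If $M$ has an extremal basic structure, Proposition \ref{necessary} gives a section with $\mu=-1$. Proposition \ref{cap} then gives the symplectic form on $M'$, and also on $M$ when $[\beta]=0$. Conversely, suppose $M'$ or $M$ has a symplectic form for which $F$ is symplectic. Its canonical structure is extremal and basic, so Proposition \ref{necessary} gives a section with $\mu=-1$. Proposition \ref{sufficient} then gives an extremal basic structure on $M$.\end{proof}

\section{The edge of the monotone range}\label{edge}
Perutz defines his invariant over any closed base surface. A $\spinc$ structure is admissible, in particular, whenever the fibers are connected and its Chern class is positive on them \cite[Section 1]{P1}. When $d(\s)=2$, the coefficient of his variable $U$ counts sections that pass through a divisor $x+\Sym^{n-1}$ in one marked fiber. Let $\eta$ be the cohomology class of this divisor.

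\begin{proof}[Proof of Proposition \ref{counter}]Let $M=T^2\times C$, which has $b^+=5$. Write $a=[T^2\times\mathrm{pt}]$ and $b=[\mathrm{pt}\times C]$, so that the canonical class is dual to $2a$.

First project to $T^2$, and consider sections of the bundle with fiber $\Sym^2C$. These are maps $T^2\to\Sym^2C$. The surface $\Sym^2C$ is the Jacobian of $C$ blown up at one point. Its exceptional curve $e$ is the canonical linear system, and $\eta\cdot e=1$. Maps in the class $e$ have index $2$.

The count of such maps from a fixed torus, with one marked point on the divisor, is a genus one invariant in the sense of Ruan and Tian. By their composition law \cite{RT}, it is the sum of the genus zero invariants $\langle\eta,y_i,y^i\rangle_e$ over dual bases of the cohomology, with the usual signs. The only rational curve in the class $e$ is $e$ itself, and it is regular. So only classes of degree two contribute, and the sum is
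\[\sum_i(\eta\cdot e)(y_i\cdot e)(y^i\cdot e)=(\eta\cdot e)(e\cdot e)=-1.\]
Hence some $\spinc$ structure $\s$ arising from these maps has a nonzero coefficient of $U$.

The corresponding divisor class $c\in H_2(M;\Z)$ satisfies $c\cdot b=2$ and $c\cdot a=\eta\cdot e=1$, and $c_1(\s)$ is dual to $2c-2a$. So $c_1(\s)$ takes the value $2$ on both $a$ and $b$, and $\s$ is admissible for both projections. From $2=d(\s)=c^2-2a\cdot c$ we get $c^2=4$.

Now project to $C$. The degree of the symmetric product is $c\cdot a=1$, so the invariant counts graphs of maps $C\to T^2$ in the class $c$. Every such graph has trivial normal bundle, while $c^2=4$. There are no sections in this class, and the invariant vanishes. Finally, $SW_M(\s)=0$ by the adjunction inequality for the square-zero torus $a$.\end{proof}

\begin{rmk}The example has positive dimension, and its Chern class takes the smallest positive value on the fiber. In that situation, adding a whole fiber to a curve in $M$ raises its index by exactly the cost of one point constraint, but such a curve is not a section. This suggests correcting the definition of $U$ for that value. The example says nothing against the conjecture in dimension zero.\end{rmk}

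\end{document}
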